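\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\msc}{\textsc{Min Stable Cut}}
\newcommand{\umsc}{\textsc{Unweighted Min Stable Cut}}
\newcommand{\mcc}{\textsc{Multi-Colored Clique}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\vc}{\mathrm{vc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Minimum Stable Cut and Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cut of an edge-weighted graph is stable if moving one vertex to the other
side never makes it heavier, and \msc\ asks for the lightest such cut. Lampis
proved that, under the ETH, this problem has no algorithm running in time
$(nW)^{o(\pw)}$ or $2^{o(\Delta\pw)}(n+\log W)^{O(1)}$, where $\pw$ is the
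pathwidth, $\Delta$ the maximum degree and $W$ the maximum weight. With a
second construction he proved that the unweighted problem is W[1]-hard for
pathwidth and, under the ETH, has no $n^{o(\pw)}$ algorithm.

We give a short proof of all these statements from a single construction. A
stable cut contains at least half of the total edge weight, and it contains
exactly half only if its $\pm1$ vector solves a system of linear equations. It
therefore suffices to write the source problem as such a system and to take
the incidence graph, with every equation represented twice. The proof also
gives more: pathwidth can be replaced by vertex cover in the weighted bounds,
and by treedepth in the unweighted ones.
\end{abstract}

\section{Introduction}

Call a cut of an edge-weighted graph \emph{stable} if every vertex sends at
least half of its incident weight across it. Such cuts are the local optima of
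\textsc{Max Cut} under single-vertex moves, and also the pure Nash equilibria
of the associated game. Finding one is PLS-complete \citep{SY91}. The problem
\msc\ asks for a stable cut of least weight, so it measures how badly local
search, or selfish play, can do on a given graph.

\citet{Lampis} determined the complexity of this problem in terms of the
treewidth $\tw$, the maximum degree $\Delta$ and the maximum weight $W$. He
gave dynamic programs running in time $(\Delta W)^{O(\tw)}n^{O(1)}$ and
$2^{O(\Delta\tw)}(n+\log W)^{O(1)}$. His two main results, one for weighted
and one for unweighted graphs, say that these are essentially optimal under
the Exponential Time Hypothesis (ETH). Our purpose is to prove both results
more simply.

\subparagraph*{Our results} We recover the lower bounds in full, and for
stronger parameters. Numbered statements of \citet{Lampis} refer to the journal
version.

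\begin{itemize}
\item Under the ETH, \msc\ cannot be solved in time $(nW)^{o(\pw)}$ or
$2^{o(\Delta\pw)}(n+\log W)^{O(1)}$, even with unary weights and
$\Delta=O(\log n)$. This is Lampis's Theorem~9. We prove it, together with
the general trade-off between $\Delta$ and $\pw$ in his Theorem~10, even when
pathwidth is replaced by the vertex cover number
(Theorems~\ref{thm:weighted} and~\ref{thm:tradeoff}).

\item \umsc\ is W[1]-hard for pathwidth and, under the ETH, cannot be solved in
time $n^{o(\pw)}$. This is Lampis's Theorem~16 and our
Theorem~\ref{thm:unweighted}. A small change extends it to treedepth
(Remark~\ref{rem:td}).
\end{itemize}

The original proofs, which are the only ones we know of, use two different
grid-like graphs. A choice made in the first column is carried through all the
others, and one constraint is tested in each column. The weighted graph is
built from checkers, propagators and stabilizers. The unweighted one needs
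palette vertices, heavy edges, selector paths, propagators and a new multi-part
checker. In each case the target weight is a sum of contributions from the
different gadgets, and the stability of each kind of vertex is checked
separately.

We always take the target to be half of the total edge weight. At this target
stability is a linear condition, and one identity proves correctness for all
our instances (Lemma~\ref{lem:graph}). Signs, coefficients and repeated
unknowns are all removed by one substitution (Lemma~\ref{lem:chain}). After
that there is no more to say about cuts: we only need to express
\textsc{3-SAT} and \mcc\ with few equations. The standard hardness of these two
problems is the only outside result used in the proofs.

\subparagraph*{Related work} The ingredients have precedents, and our
contribution is to see that they suffice. For one equation, the graph of
Lemma~\ref{lem:graph} is the $K_{2,n}$ with which \citet[Theorem~3]{Lampis}
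proves weak NP-hardness. Exponentially growing weights, which we use to merge
equations, also drive his propagators.

Unweighted cuts in which every neighborhood is split evenly are known as
neighborhood balanced colorings \citep{FM24}, and are a special case of
locally-balanced $2$-partitions. In their NP-completeness proofs for the
latter, \citet{GP24} duplicate constraint vertices and copy variables through
vertices of degree two. \citet{Asaeedi} does the same for a single
\textsc{Partition} equation. These are the closest relatives of
Lemmas~\ref{lem:graph} and~\ref{lem:chain}. Giving each occurrence of a
variable its own copy goes back at least to \citet{Tovey}.

Writing clauses as equations with slack variables and then compressing the
equations is standard in lower bounds for integer programming; see
\citet{KPW19}. \citet{ALW14} encode cliques by sums using average-free sets.
We use instead the sum-of-squares argument behind the construction of such
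sets by \citet{Behrend}. It is also applied directly to \mcc\ in
\citet[Appendix~D.3]{GGE26}, where an edge is selected for each pair of colors.
We count the selected edges per color, which keeps the number of equations
linear in $k$.

\section{Definitions -- Preliminaries}

Graphs are simple and have positive integer edge weights $w$. We write $n$,
$\Delta$, $W$, $\pw$ and $\vc$ for the number of vertices, maximum degree,
maximum weight, pathwidth and vertex cover number. Recall that $\pw\le\vc$.
A \emph{cut} is a map $\sigma:V\to\{-1,1\}$, and its weight $w(\sigma)$ is the
total weight of the edges $uv$ with $\sigma(u)\ne\sigma(v)$. Put
\[
 h_\sigma(v)=\sum_{u\in N(v)} w(uv)\,\sigma(u).
\]
The product $\sigma(v)h_\sigma(v)$ is the uncut weight at $v$ minus the cut
weight at $v$. So $\sigma$ is \emph{stable} exactly when
$\sigma(v)h_\sigma(v)\le0$ for all $v$. As a decision problem, \msc\ asks
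whether a stable cut of weight at most a given $B$ exists. In \umsc\ all
weights are $1$.

A \emph{system} is a list of homogeneous linear equations with integer
coefficients. A \emph{solution} gives every unknown a value in $\{-1,1\}$.
Since the negation of a solution is a solution, we may always fix one unknown
to be $1$. A system is \emph{positive} if it has no negative coefficient. It is
in \emph{unary form} if each equation is written as a sum of terms $+x$ and
$-x$, with repetitions allowed. Its \emph{length} is then the total number of
terms.

We use two textbook facts \citep[Chapters~13 and~14]{Cygan}. First, under the
ETH, \textsc{3-SAT} with $m$ clauses cannot be solved in time $2^{o(m)}$
\citep{IPZ01}. The second concerns \mcc, where we are given a graph $H$ whose
$N$ vertices are partitioned into classes $V_1,\ldots,V_k$, and we seek a clique
with one vertex in each class. This problem is W[1]-hard for the parameter $k$
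and, under the ETH, has no $g(k)N^{o(k)}$ algorithm for any computable $g$.

\section{From Equations to Cuts}

Let $S$ be a positive system. The bipartite graph $G(S)$ has one vertex for
each unknown $x$ and two vertices $q^+,q^-$ for each equation $q$. If $x$ has
coefficient $a_{q,x}>0$ in $q$, we join $x$ to both $q^+$ and $q^-$ by edges of
weight $a_{q,x}$. Let $B(S)$ be the sum of all coefficients, which is half of
the total edge weight.

\begin{lemma}\label{lem:graph}
A positive system $S$ has a solution if and only if $G(S)$ has a stable cut of
weight at most $B(S)$.
\end{lemma}

\begin{proof}
Every cut $\sigma$ satisfies
\[
 \sum_{v}\sigma(v)h_\sigma(v)=2\sum_{uv\in E}w(uv)\,\sigma(u)\sigma(v)
 =4\bigl(B(S)-w(\sigma)\bigr).
\]
If $\sigma$ is stable and $w(\sigma)\le B(S)$, the terms on the left are
non-positive and have a non-negative sum, so $h_\sigma$ is zero everywhere. In
particular $\sum_x a_{q,x}\sigma(x)=h_\sigma(q^+)=0$ for each $q$, and $\sigma$
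solves $S$.

Conversely, extend a solution $\sigma$ by $\sigma(q^+)=1$ and $\sigma(q^-)=-1$.
Then $h_\sigma(q^\pm)=0$ because $q$ holds, and $h_\sigma(x)=0$ because the
contributions of $q^+$ and $q^-$ cancel. Hence $\sigma$ is stable, and by the
identity it has weight $B(S)$.
\end{proof}

To make a system positive we give every term an unknown of its own. A
\emph{link} is an equation $y+z=0$, which forces two unknowns to be opposite.

\begin{lemma}\label{lem:chain}
Given a system $S$ in unary form with $r$ equations and length $T$, we can
construct in polynomial time a system $S'$, solvable if and only if $S$ is, such
that:
\begin{enumerate}
\item[(i)] $S'$ consists of at most $2T$ links and $r$ \emph{main} equations,
the $i$-th of which is a sum of as many distinct unknowns as the $i$-th equation
of $S$ has terms;
\item[(ii)] $S'$ has $2T$ unknowns, each appearing in at most three equations;
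\item[(iii)] $G(S')$ is unweighted and has pathwidth at most $2r+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an unknown $x$ that appears in $c$ terms, introduce $x_1,\ldots,x_{2c}$ and
the links $x_j+x_{j+1}=0$ for $1\le j<2c$. Replace the $j$-th term containing
$x$ by $x_{2j-1}$ if it is $+x$, and by $x_{2j}$ if it is $-x$. The links hold
exactly when the odd-numbered copies share one value, which we regard as the
value of $x$, and the even-numbered copies have the opposite value. So the two
systems are equivalent, and (i) and (ii) are immediate.

All nonzero coefficients of $S'$ are $1$, so $G(S')$ is unweighted. Deleting the
$2r$ vertices of the main equations leaves one chain of $4$-cycles for each $x$.
If $q_j$ denotes the $j$-th link of $x$, the bags
$\{x_j,x_{j+1},q_j^+\},\{x_j,x_{j+1},q_j^-\}$, for $j=1,2,\ldots,2c-1$, form a
path decomposition of this chain. Concatenate these decompositions and add the
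$2r$ deleted vertices to every bag.
\end{proof}

\section{Weighted Min Stable Cut}

The vertices $q^\pm$ cover all edges of $G(S)$, so we want a system with few
equations. We start from $O(m)$ short equations and merge them $\delta$ at a
time. The choice of $\delta$ trades vertex cover against degree and weight.

\begin{lemma}\label{lem:sat}
Given a \textsc{3-SAT} formula with $m$ clauses and an integer
$1\le\delta\le m$, we can construct in polynomial time an equivalent bipartite
instance of \msc\ (with weights in binary) such that
\[
 12m\le n\le 40m,\qquad \vc\le 28m/\delta,\qquad \Delta\le6\delta,\qquad
 W<7^\delta.
\]
\end{lemma}

\begin{proof}
By repeating literals we may assume that each clause has exactly three. Take
the variables as unknowns, with $1$ meaning true, and write the literal
$\neg x$ as $-x$. Add an unknown $t$, and for each clause
$C=\ell_1\lor\ell_2\lor\ell_3$ add two unknowns $s_C,s'_C$ and the equation
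\[
 \ell_1+\ell_2+\ell_3+s_C+s'_C-t=0.
\]
Fix $t=1$. The possible values of $t-s_C-s'_C$ are $-1,1,3$, and these are
exactly the values of $\ell_1+\ell_2+\ell_3$ when $C$ is satisfied. So the
system is solvable if and only if the formula is satisfiable. It has length
$6m$. Lemma~\ref{lem:chain} turns it into at most $13m$ equations in $12m$
unknowns, where each equation is a sum of at most six distinct unknowns and
each unknown is in at most three equations.

Split these equations into at most $\lceil 13m/\delta\rceil\le 14m/\delta$
groups of size at most $\delta$, and replace each group $L_0=0,L_1=0,\ldots$ by
the single equation $\sum_j7^jL_j=0$. This creates no new solutions. Indeed, if
the sum vanishes and $j$ is the first index with $L_j\ne0$, then $7$ divides
$L_j$, whereas $|L_j|\le6$.

The resulting system $S$ is positive, and by Lemma~\ref{lem:graph} we may
output $(G(S),B(S))$. Besides the $12m$ unknowns, $G(S)$ has at most
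$28m/\delta$ equation vertices, and these form a vertex cover. Equation
vertices have degree at most $6\delta$, and unknowns have degree at most $6$.
Every coefficient is at most $\sum_{j<\delta}7^j<7^\delta$.
\end{proof}

\begin{theorem}\label{thm:weighted}
Let $\kappa$ be either $\pw$ or $\vc$. Under the ETH, \msc\ can be solved
neither in time $(nW)^{o(\kappa)}$ nor in time
$2^{o(\Delta\kappa)}(n+\log W)^{O(1)}$. This holds even for bipartite graphs
with unary weights and $\Delta=O(\log n)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sat} with $\delta=\lceil\log_2m\rceil$. Then
$n=\Theta(m)$, $\Delta=O(\log m)$, $\kappa=O(m/\log m)$ and $W=O(m^3)$, so the
weights can be written in unary in polynomial time. Both running times become
$2^{o(m)}$.
\end{proof}

Other choices of $\delta$ show that the product of the two parameters is needed
in the exponent whatever their relative size.

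\begin{theorem}\label{thm:tradeoff}
Let $\kappa$ be either $\pw$ or $\vc$, and let $f$ be non-decreasing in both
arguments. Let $D$ be an integer function with $D(N)=\omega(1)$ and
$D(N)=o(N)$ that is computable in time $2^{o(N)}$ (for instance, a constructible
one). Suppose that $f(D(N),\lceil N/D(N)\rceil)=o(N)$. Then, under the ETH,
\msc\ cannot be solved in time $2^{f(\Delta,\kappa)}(n+\log W)^{O(1)}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sat} with $\delta=\lfloor D(N)/6\rfloor$, where $N=336m$.
For large $m$ we have $1\le\delta\le m$ and $\delta\ge D(N)/12$. Hence
$\Delta\le D(N)$ and $\kappa\le28m/\delta\le N/D(N)$, while $n+\log W=O(m)$.
The running time becomes $2^{o(m)}$.
\end{proof}

For example, $D(N)=\lceil\sqrt N\rceil$ excludes the exponent
$O(\Delta^{2-\varepsilon}+\vc^{2-\varepsilon})$ for every $\varepsilon>0$.

\section{Unweighted Min Stable Cut}

\begin{theorem}\label{thm:unweighted}
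\umsc\ is W[1]-hard parameterized by pathwidth. Under the ETH, it cannot be
solved in time $g(\pw)\,n^{o(\pw)}$ for any computable $g$. Both statements hold
for bipartite graphs.
\end{theorem}

Lemma~\ref{lem:chain} already produces unweighted graphs, whose pathwidth is
linear in the number of equations. It remains to describe a $k$-clique by
$O(k)$ equations of polynomial length. We select a vertex in each class and a
set of edges. We then require that, in each class, the endpoints of the
selected edges have the selected vertex as their mean and have variance zero.

\begin{lemma}\label{lem:clique}
Given an instance $(H,V_1,\ldots,V_k)$ of \mcc\ with $N\ge k$ vertices, we can
construct in polynomial time a system in unary form, with $4k$ equations and
length $O(N^4)$, that is solvable if and only if the instance is a Yes instance.
\end{lemma}

\begin{proof}
Name the vertices $1,\ldots,N$. We first use variables $y_v,y_e\in\{0,1\}$ for
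the vertices and edges of $H$, and we abbreviate $d_v=\sum_{e\ni v}y_e$. For
each class $V_i$ we impose the four equations
\begin{equation}\label{eq:clique}
 \sum_{v\in V_i}y_v=1,\qquad\qquad
 \sum_{v\in V_i}v^p\,d_v=(k-1)\sum_{v\in V_i}v^p\,y_v\quad(p=0,1,2).
\end{equation}
Selecting the vertices and edges of a multi-colored clique gives
$d_v=(k-1)y_v$ for all $v$, so \eqref{eq:clique} holds.

Conversely, assume \eqref{eq:clique}, and let $u$ be the unique vertex of $V_i$
with $y_u=1$. Then $\sum_{v\in V_i}v^pd_v=(k-1)u^p$ for $p=0,1,2$, and therefore
\[
 \sum_{v\in V_i}(v-u)^2d_v=(k-1)(u^2-2u^2+u^2)=0.
\]
So $d_v=0$ for all $v\in V_i\setminus\{u\}$, and the case $p=0$ gives
$d_u=k-1$. Thus the selected edges form a $(k-1)$-regular simple graph on the
$k$ selected vertices, that is, a clique.

To obtain a system, take one new unknown $t$, replace each variable $y$ by
$(x_y+t)/2$ and each right-hand side $1$ by $t$, and multiply by $2$. Since we
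may fix $t=1$, this system has a $\pm1$ solution exactly when
\eqref{eq:clique} has a $0/1$ solution. The absolute values of the coefficients
in the equations of $V_i$ sum to $O(N^3|V_i|+1)$, so the unary form has length
$O(N^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
Apply Lemmas~\ref{lem:clique}, \ref{lem:chain} and~\ref{lem:graph} in this
order. In polynomial time we obtain an equivalent instance of \umsc\ on a
bipartite graph with $O(N^4)$ vertices and pathwidth at most $8k+2$. Both lower
bounds for \mcc\ carry over.
\end{proof}

\begin{remark}\label{rem:td}
Theorem~\ref{thm:unweighted} also holds for treedepth.
\end{remark}

\begin{proof}
In Lemma~\ref{lem:chain}, arrange the links as two stars instead of a chain, in
the manner of \citet{Asaeedi}. For each $x$ take two linked unknowns $x$ and
$\bar x$. Replace every term $+x$ by a new unknown linked to $\bar x$, and every
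term $-x$ by a new unknown linked to $x$. The new system is equivalent and has
size $O(T+r)$, and its graph is unweighted. Delete the $2r$ vertices of the main
equations and then, in each remaining component, the pair $x,\bar x$. Only
isolated vertices and three-vertex paths are left. So the treedepth is at most
$2r+4$, which is $8k+4$ for the system of Lemma~\ref{lem:clique}.
\end{proof}

\section{Conclusions}

The known ETH lower bounds for \msc\ already hold for the question of whether
some stable cut contains exactly half of the edge weight, and in that form they
are lower bounds for linear equations over $\{-1,1\}$. Our reductions lose a
constant factor in the width, in part because every equation is represented
twice. It would be interesting to know whether the same approach can determine
the precise constants in the exponents under the Strong ETH.

\end{document}
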